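# Convergence of discrete cmc surfaces from spherical ring patterns: umbilics, arbitrary topology and periodic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobenko, Hoffmann and Smeenk construct discrete constant mean curvature (cmc) surfaces in $\mathbb R^3$ from spherical orthogonal ring patterns, and ask for a proof that these converge to smooth cmc surfaces. We prove that every compact bordered cmc surface is such a limit. The surface may be unstable, may have umbilics and may have any topology. We obtain explicit rates, which are optimal when umbilics are present. We also construct complete periodic discrete surfaces with exactly closed periods, and prove that they converge. This covers the cmc companions of the Schwarz P and Schoen I-WP surfaces with small mean curvature.

## 1. Introduction

A *discrete cmc surface* here means an $S_1$-cmc surface in the sense of [BHS]. It is a quadrilateral net of touching spheres, with an orthogonal incircle in each face, whose Christoffel dual is also a Darboux transform. We write $F$ for the net of sphere centres, $F^*$ for the dual net, and $n=F^*-F$ for the Gauss map.

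### Previous results

The main construction of Bobenko, Hoffmann and Smeenk [BHS, Theorem 6.1] turns a *given* simply connected spherical orthogonal ring pattern into a discrete cmc surface in $\mathbb R^3$. The functional governing these patterns is not convex. Existence was known for small deformations of nondegenerate circle patterns ([Bo], [BHS, Theorem 7.1]) and for explicit surfaces such as discrete Delaunay surfaces [BH]. Convergence was observed numerically and posed as a problem in [BHS, §1 and §8.2].

The best related results known to me are the following.

* Simply connected minimal surfaces without umbilics are limits of discrete minimal surfaces, by Bobenko, Hoffmann and Springborn [BHSp]. Lan and Dai [LD] proved $C^\infty$ convergence.
* Bücking [Bü] approximates negative solutions of $\Delta u=\sinh 2u$ on simply connected planar domains by *hyperbolic* ring patterns, in $C^\infty$ with error $O(\varepsilon^2)$. This yields convergence to umbilic-free spacelike cmc surfaces in $\mathbb R^{2,1}$. The proof uses convexity and a comparison principle, which fail on the sphere.
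* Xiong and Xu [XX] prove rigidity of spherical ring patterns with respect to a modified curvature. They list existence with prescribed cone angles as open.
* For other discretizations, Bücking and Matthes [BM] and Lam [La] prove approximation theorems on umbilic-free patches.

### New results

A cmc surface that is not totally umbilic carries a flat metric in which the curvature lines are horizontal and vertical. An umbilic of order $m$ is a cone point of angle $(m+2)\pi$. Our discrete surfaces are parametrized by tilings with squares of side $\varepsilon$, for this metric or a small perturbation of it (Lemma 3.1). We say that a lattice function is $O(\delta)$ *in $C^\infty$* if it and each of its difference quotients are $O(\delta)$ locally uniformly.

**Theorem 1.** *Let $\Sigma$ be a compact connected surface with nonempty boundary. Let $f$ be an immersion of an open surface containing $\Sigma$ into $\mathbb R^3$, with mean curvature $1$ and normal $N$. Assume one of the following:*

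* *$\Sigma$ is a disc and $f$ is not totally umbilic;*
* *no nonzero Killing field of $\mathbb R^3$ is everywhere tangent to $f$.*

*Let $m\ge0$ be the largest order of an umbilic in $\Sigma$. Put $\delta=\varepsilon^2$ if $\Sigma$ is a disc and $m=0$, and $\delta=\varepsilon^{2/(m+2)}$ otherwise.*

*Then for every small $\varepsilon$ there are a tiling of mesh $\varepsilon$ and a discrete cmc surface of mean curvature $1$, single-valued on a fixed neighbourhood of $\Sigma$, such that*
$$|F-f|+|n-N|\le C\delta \tag{1.1}$$
*at all its vertices. Away from the umbilics, $F-f$ and $n-N$ are $O(\delta)$ in $C^\infty$. If $m\geq1$, no discrete cmc surfaces on these tilings satisfy $\sup|F-f|=o(\delta)$.*

**Corollary 2.** *Without either assumption, $(f,N)$ is still a uniform limit on $\Sigma$ of discrete cmc surfaces and their Gauss maps.*

Next we treat the type of periodic surface computed in [BHS, §8]. Let $W$ be the group generated by the reflections in the sides of a quadrilateral $P$ with angles $\pi/k_1,\dots,\pi/k_4$, where $k_i\ge2$ are integers. It acts on the Euclidean or hyperbolic plane $M$. A *mirror surface* is a cmc immersion $f:M\to\mathbb R^3$ that intertwines these reflections with the reflections in four planes $\Pi_i$. We require that the planes have no common point and that their normals span $\mathbb R^3$.

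Let $J=\Delta_f+|II|^2$ be the Jacobi operator and $II^\circ$ the trace-free second fundamental form. Call $f$ *nondegenerate* if

* **(N1)** $J\varphi=0$ has no nonzero $W$-invariant solution, and
* **(N2)** the invariant solution of $J\varphi=1$ satisfies $\int_P\varphi\,|II^\circ|^2dA\ne0$.

**Theorem 3.** *Let $f$ be a nondegenerate mirror surface of mean curvature $1$, and put $\delta=\varepsilon^{2/\max k_i}$. For every small $\varepsilon$ there is a discrete cmc surface of mean curvature $1+O(\delta)$, on a $W$-invariant tiling of mesh $\varepsilon$, with exactly the same mirror planes as $f$. It satisfies (1.1) on all of $M$, and in $C^\infty$ away from the umbilics.*

**Corollary 4.** *Every minimal mirror surface is nondegenerate. Hence Theorem 3 applies, after scaling, to its cmc companions with small mean curvature $H\neq0$. In a real-analytic one-parameter family of mirror surfaces containing a minimal one, it applies to all members with $H\ne0$ outside a discrete set of parameters.*

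The P and I-WP surfaces are minimal mirror surfaces ([Ka], [BHS, §8.2]). The rates for their companions are $\varepsilon^{2/3}$ and $\varepsilon^{1/2}$. We do not claim uniqueness of the ring patterns, and we do not treat closed surfaces such as Wente tori.

The proof glues an exact discrete model into each umbilic and corrects the result with a uniformly bounded right inverse of the linearized equation. The periods are then closed by a finite-dimensional argument. The gluing scheme is standard. The model is suggested by the discrete power function of Agafonov and Bobenko [AB], and the treatment of periods follows the pattern of Runge theory for minimal surfaces [AFL].

## 2. The discrete equation

We rewrite the construction of [BHS] in terms of frames and elementary functions.

A *tiling of mesh $\varepsilon$* of an oriented surface is given by complex coordinates $w$ related by $w\mapsto\pm w+w_0$ with $w_0\in4\varepsilon\mathbb Z[i]$. We allow isolated cone points of angle $(m+2)\pi$ at points where $w\in2\varepsilon\mathbb Z[i]$. The tiles are the squares of the grid $\varepsilon\mathbb Z[i]$.

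Vertices in $2\varepsilon\mathbb Z[i]$ are *sphere vertices*, and those in $(1+i)\varepsilon+2\varepsilon\mathbb Z[i]$ are *circle vertices*. Both kinds are *white*, and the other vertices are *black*. Write $v\sim v'$ if $v,v'$ are the white corners of a square. A white vertex has $2m_v+4$ such neighbours, with $m_v=0$ except at cone points.

Define $q\in(0,1)$ by $q^{-1}-q=4\varepsilon^2$. For $s,t\in\mathbb R$ define angles in $(-\frac\pi2,\frac\pi2)$ by
$$\begin{gathered}\tan r(s)=2\varepsilon q^{1/2}\sinh s,\qquad \tan R(s)=2\varepsilon q^{-1/2}\cosh s,\\ \tan\vartheta(s,t)=\cos r(s)\,(\sinh t\cosh s-q\cosh t\sinh s).\end{gathered}\tag{2.1}$$
Then $\cos R=q\cos r$, so $r,R$ are the radii of a spherical ring with parameter $q$.

Let $s,t>0$, and let $r,R$ and $r',R'$ be the corresponding radii. The right spherical triangles with legs $r,R'$ and $R,r'$ have equal hypotenuses. Together they form the quadrilateral spanned by two orthogonal rings. By Napier's rule its angle at the first centre is
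$$\arctan\frac{\tan R'}{\sin r}+\arctan\frac{\tan r'}{\sin R}=\frac\pi2+\vartheta(s,t).$$
This equality follows from the addition formula for the tangent and the identity
$$(\sinh t\cosh s-q\cosh t\sinh s)(\cosh s\cosh t+q\sinh s\sinh t)=\frac{\sinh t\cosh t}{\cos^2r}-q\sinh s\cosh s .$$
Let $T_j(\theta)$ be the rotation by $\theta$ about $e_j$. Transporting a frame along the two halves of the boundary of the quadrilateral gives
$$T_2(r)\,T_3(\vartheta(s,t))\,T_1(R)=T_1(R')\,T_3(-\vartheta(t,s))\,T_2(r').\tag{2.2}$$
By analyticity, (2.2) holds for all real $s,t$.

For a function $U$ on the white vertices, the ring pattern equation is
$$\mathcal E(U)_v:=\sum_{v'\sim v}\vartheta(U_v,U_{v'})+\pi m_v=0.\tag{2.3}$$
It says that the angles $\frac\pi2+\vartheta$ at $v$ sum to $2\pi$.

Put $r_v=r(U_v)$ and $R_v=R(U_v)$. Define radii
$$\lambda_v=\begin{cases}\varepsilon e^{U_v}&\text{at sphere vertices,}\\ \varepsilon\cos r_v\,(\cosh U_v+q\sinh U_v)&\text{at circle vertices.}\end{cases}$$
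Define $\lambda_v^*$ by replacing $U$ with $-U$. Then $\lambda_v\lambda_v^*=\varepsilon^2$.

We seek frames $\Psi_b\in SO(3)$ at black vertices, and frames $\Psi_{vb}$ at the white ends of edges. Under $w\mapsto-w$, all frames are multiplied on the right by $T_3(\pi)$. For an edge $b=v+\sigma\varepsilon e_j$ with $\sigma=\pm1$, and for a counterclockwise square $(v,b,v',b')$, we require
$$\Psi_b=\begin{cases}\Psi_{vb}T_2(-\sigma r_v),&j=1,\\ \Psi_{vb}T_1(\sigma R_v),&j=2,\end{cases}\qquad \Psi_{vb'}=\Psi_{vb}T_3(\vartheta(U_v,U_{v'})).\tag{2.4}$$
Put $X=\Psi_be_j$ if $v$ is a sphere vertex, and $X=\Psi_{vb}e_j$ otherwise. We require further
$$F(b)-F(v)=\sigma\lambda_vX,\qquad F^*(b)-F^*(v)=(-1)^{j-1}\sigma\lambda_v^*X.\tag{2.5}$$

**Lemma 2.1.** *If $U$ solves (2.3) on a simply connected tiled surface, then (2.4) and (2.5) are solvable, and $(\Psi,F)$ is unique up to a rigid motion. For a suitable translate of $F^*$, the pair $F,F^*$ is a discrete cmc pair of mean curvature $1$.*

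*Proof.* The rules (2.4) are consistent around squares by (2.2). They are consistent around white vertices by (2.3), since a circuit around $v$ multiplies $dw$ by $(-1)^{m_v}$. The points $p_v=\Psi_{vb}e_3$ are the centres of the rings.

Consider a square $(v,b,v',b')$ with its circle vertex $v$ at the lower left, and normalize $\Psi_{vb}=1$. The other positions follow by conjugation with $\operatorname{diag}(\pm1,\pm1,1)$. The four vectors $X$ are $e_1$, $e_2$, $T_3(\vartheta)e_1$ and $T_3(\vartheta)e_2$. So both forms in (2.5) close if $\lambda_{v'}/\lambda_v=(1+\sin\vartheta)/\cos\vartheta$. This is equivalent to
$$\tan\vartheta=\frac{\lambda_{v'}\lambda_v^*-\lambda_v\lambda_{v'}^*}{2\varepsilon^2},$$
which is (2.1).

Thus each square maps to a right-angled kite. The four kites at a circle vertex $v$ are orthogonal to $p_v$ and form a quadrilateral with an incircle. The spheres of radii $\lambda_v$ touch at the black vertices. Hence $F$ is $S_1$-isothermic, and (2.5) shows that $F^*$ is its Christoffel dual.

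Define
$$n(v)=\frac{p_v}{q^{1/2}\cos r_v}\ \ \text{(sphere)},\qquad n(v)=q^{1/2}\cos r_v\;p_v\ \ \text{(circle)},\qquad n(b)=q^{\mp1/2}\Psi_be_3,\tag{2.6}$$
with the upper sign when the sphere neighbours of $b$ are horizontal. The pair $(\lambda-\lambda^*,\lambda+\lambda^*)$ equals $(q^{-1/2}\tan r,\,q^{1/2}\tan R)$ at sphere vertices and $(q^{1/2}\sin r,\,q^{-1/2}\sin R)$ at circle vertices. It follows that $n$ and $F^*-F$ have the same increments, so we may take $F^*=F+n$. This is the pair of [BHS, Theorem 6.1], with two-sphere Koebe net $n$.

The Darboux property can also be checked directly, including where some $r_v=0$. Let $x=F(b)$ and $x^*=F^*(b)$, and let $X\perp x^*-x$ be the direction of the edge through $x$. Use the light cone lifts $\hat x=x+e_0+|x|^2e_\infty$ of [BHS, §2], and put $\hat X=X+2\langle x,X\rangle e_\infty$. The two spheres touching at $x$ have centres $x+D_iX$, $i=1,2$. Up to orientation, they and their duals lift to
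$$\hat s_i=\hat X+\hat x/D_i,\qquad \hat s_i^*=\hat X\pm D_i\hat x^*/\varepsilon^2 .$$
Hence $\hat s_2^*-\hat s_1=(D_2/D_1)(\hat s_1^*-\hat s_2)$, which is the Moutard equation. The mean curvature is $1$ by [BHS, §3.2]. ∎

Let $g(t)=\arctan\sinh t$. Since $\tan\vartheta=\cos r\,[\sinh(t-s)+(1-q)\cosh t\sinh s]$ and $1-q=2\varepsilon^2+O(\varepsilon^4)$, we have
$$\vartheta(s,t)=g(t-s)+\varepsilon^2S(s,t),$$
with $S$ smooth in $(\varepsilon^2,s,t)$ up to $\varepsilon=0$. When $|t-s|$ is bounded and $\varepsilon\cosh s\le1$, the same formula gives
$$|S|+|\partial S|+|\partial^2S|\le C\cosh^2s,\qquad S(s,s)=\sinh2s+O(\varepsilon^2\cosh^4s).\tag{2.7}$$

## 3. Smooth surfaces and their tilings

Let $f$ have mean curvature $1$ and not be totally umbilic. Away from umbilics, its Hopf differential defines coordinates $w=x+iy$, unique up to $w\mapsto\pm w+\text{const}$. In these coordinates the principal frame $E=(E_1,E_2,N)$ satisfies
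$$df=e^u(E_1dx+E_2dy),\qquad dN=-2\sinh u\,E_1dx-2\cosh u\,E_2dy,\qquad \Delta u+2\sinh2u=0 .$$
The angular velocity of $E$ has the following components in the frame $E$:
$$(2\cosh u\,dy,\ -2\sinh u\,dx,\ {*du}),\qquad *du=u_xdy-u_ydx.\tag{3.1}$$
The parallel surface $f^*=f+N$ has $df^*=e^{-u}(E_1dx-E_2dy)$. The Jacobi operator is $J=e^{-2u}(\Delta+4\cosh2u)$. All these objects are real-analytic.

At an umbilic $o$ of order $m_o$, put $\alpha_o=m_o/(m_o+2)$ and $c_o=1-\alpha_o\le\frac23$. With $w(o)=0$, the function $z=w^{c_o}$ is a holomorphic coordinate, and
$$u=-\alpha_o\log|w|+\beta,\qquad |\nabla^k\beta|\le C|w|^{c_o-k}\quad(k=1,2),\tag{3.2}$$
because $\beta$ is a smooth function of $z$.

For a mirror surface, map $P$ conformally onto a rectangle by a map $\zeta$. The Hopf differential $Q$ is nonzero, since the conditions on the planes exclude spheres and planes. Rotational symmetry forces $Q$ to vanish to order at least $k_i-2$ at the $i$-th corner. So $Q/d\zeta^2$ is bounded, holomorphic and real on the sides, and hence constant. Thus $w$ maps $P$ onto a rectangle, and the umbilics are the corners with $k_i\ge3$, of order $k_i-2$. The statement about umbilics holds for any mean curvature.

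**Lemma 3.1.** *In the situations of Theorems 1 and 3, every small $\varepsilon$ is the mesh of a tiling whose coordinates $w_\varepsilon$ satisfy $dw_\varepsilon-dw=O(\delta)$ in $C^\infty$, with $dw_\varepsilon=dw$ on fixed neighbourhoods of the umbilics. In Theorem 3 the tiling is $W$-invariant and the corners of $P$ are sphere vertices.*

*Proof.* For a disc without umbilics, take $w_\varepsilon=w$. In all other cases $\delta\ge\varepsilon$.

For Theorem 3, change the side lengths of the rectangle by $O(\varepsilon)$ to multiples of $2\varepsilon$. Do this by a product of two interval maps that are translations near the endpoints, and extend by reflection.

For Theorem 1, pass to the double cover of a compact neighbourhood of $\Sigma$ on which $dw$ is single-valued. Let $Z$ be the preimage of the umbilics and of one further point. The anti-invariant part of the first cohomology relative to $Z$ has a basis of integral classes. Represent them by closed anti-invariant forms $\omega_j$ vanishing near $Z$. Choose complex numbers $a_j=O(\varepsilon)$ so that all relative periods of $dw+\sum a_j\omega_j$ lie in $4\varepsilon\mathbb Z[i]$. The integrals of this form starting from $Z$ are the required coordinates. ∎

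We will deform $f$ by multiplying its metric by $e^{2\varphi}$ and its Hopf differential by a constant $\sigma^2$. By Bonnet's theorem, these data define an immersion of the universal cover with mean curvature $1$ if and only if
$$\Delta_f\varphi-K+e^{2\varphi}-\sigma^4(1-K)e^{-2\varphi}=0,\tag{3.3}$$
where $K$ is the Gauss curvature of $f$. The derivative of (3.3) in $\varphi$ at $(\varphi,\sigma)=(0,1)$ is $J$.

## 4. The discrete model of an umbilic

For a function $\rho$ on a graph write $d\rho(x,y)=\rho_y-\rho_x$. For an antisymmetric edge function $\xi$ write $\operatorname{div}\xi(x)=\sum_{y\sim x}\xi(x,y)$.

**Lemma 4.1.** *For $0<\alpha<1$ there is $\rho:\mathbb Z^2\to\mathbb R$, invariant under the symmetries of the square, such that*
$$\operatorname{div}g(d\rho)=-2\pi\alpha\,\mathbf 1_{\{0\}},$$
*and such that $h=\rho+\alpha\log|x|$ satisfies $h=O(|x|^{-1})$ and $dh=O(|x|^{-2})$.*

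*Proof.* Choose $t_0$ with $g(t_0)>\pi\alpha/2$. Let $\tilde g$ equal $g$ on $[-t_0,t_0]$, continued linearly as a $C^1$ function. Then $j(t)=t-\tilde g(t)$ has Lipschitz constant less than $1$, and $|j(t)|\le C|t|^3$.

The potential kernel $G$ of $\mathbb Z^2$ satisfies $\operatorname{div}dG=\mathbf 1_{\{0\}}$ and $G=\frac1{2\pi}\log|x|+\text{const}+O(|x|^{-2})$ [LL, Theorem 4.4.4]. Put $\rho^0=-2\pi\alpha G$. Let $\operatorname{pr}$ be the orthogonal projection of $\ell^2(\text{edges})$ onto the closure of the gradients of finitely supported functions. It preserves divergences. Its kernel consists of second differences of $G$, so it is $O((1+|x-y|)^{-2})$.

The map $\xi\mapsto\operatorname{pr}j(d\rho^0+\xi)$ is a contraction of $\ell^2$. Its unique fixed point is symmetric and is a gradient, $\xi=d\rho^1$. Then $\rho=\rho^0+\rho^1$ solves the required equation with $\tilde g$ in place of $g$.

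The fixed point equation gives
$$|\xi(x)|\le C\sum_y(1+|x-y|)^{-2}\big((1+|y|)^{-3}+|\xi(y)|^3\big).$$
Put $\mu(L)=\sup_{|x|\ge L}|\xi(x)|$. Splitting the sum at $|y|=L/2$, we obtain
$$\mu(L)\le CL^{-2}+C\mu(L/2)\sum_{|y|\ge L/2}|\xi(y)|^2.$$
The last sum tends to $0$, so iteration gives $\mu(L)=O(L^{-2})$. Hence $\rho^1$ tends to a limit at rate $O(|x|^{-1})$. Adding a constant to $\rho$ gives the estimates for $h$.

It remains to replace $\tilde g$ by $g$. Let $xy$ be an edge with $\rho_x>\rho_y$, and sum the equation over the finite set $\{\rho\ge\rho_x\}$. The outflows $\tilde g(\rho_{\rm in}-\rho_{\rm out})$ through its boundary edges are positive, and their sum is at most $2\pi\alpha$. The four rotated copies of $xy$ are distinct boundary edges. Hence $\tilde g(\rho_x-\rho_y)\le\pi\alpha/2$, and so $|d\rho|<t_0$ everywhere. ∎

## 5. Solving the discrete equation

We treat two cases together.

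* **Bordered case.** We have open collar neighbourhoods $\Omega_1\Subset\Omega_2\Subset M$ of $\Sigma$, with no umbilics outside $\Sigma$. Let $\mathcal V$ and $\mathcal V_0$ be the spaces of functions on white vertices that vanish outside $\Omega_2$ and $\Omega_1$, respectively.
* **Periodic case.** Here $f$ is a mirror surface satisfying (N1), and $\Omega_1=\Omega_2=M$. Let $\mathcal V=\mathcal V_0$ be the space of $W$-invariant functions on white vertices. Sums and integrals are taken over a closed surface $M/W_0$, where $W_0$ is a torsion-free normal subgroup of finite index.

We also allow $f$ to vary in a smooth family $f_a$ given by (3.3), with $a$ in a small closed ball and $f_0=f$. In the periodic case the family is invariant. For $f_a$ we use the same tiling, which has mesh $\sigma_a\varepsilon$ in the coordinate $\sigma_aw_\varepsilon$. We suppress $a$ and $\sigma_a$ in the notation. All constants are uniform in $a$.

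Put
$$\|\eta\|^2=\sum_{v\sim v'}|d\eta|^2+\varepsilon^2\sum_v|\eta_v|^2,\qquad \|\eta\|_{L^p}^p=\varepsilon^2\sum_v|\eta_v|^p .$$
We interpolate functions on any of our graphs by assigning to each face centre the mean of the vertex values and extending linearly over triangles. The norms above are then uniformly equivalent to the $H^1$ and $L^p$ norms for the flat cone metric.

A flat cone is bi-Lipschitz to the plane, so the Sobolev and Rellich theorems apply. In particular, for all $p<\infty$ and $\kappa>0$,
$$\|\eta\|_{L^p}\le C_p\|\eta\|,\qquad \sup|\eta|\le C_\kappa\varepsilon^{-\kappa}\|\eta\|.\tag{5.1}$$

Let $\ell$ be $\varepsilon$ plus the flat distance to the umbilics, with $\ell=1$ if there are none. Put $\alpha=m/(m+2)$, where $m$ is the largest order of an umbilic.

Near an umbilic $o$, evaluate the functions $\rho,h$ of Lemma 4.1, with exponent $\alpha_o$, at $w/((1+i)\varepsilon)$. By symmetry they are well defined on the white vertices. Each of the $2m_o+4$ edges leaving $o$ has $g(d\rho)=-\pi\alpha_o/2$. Therefore
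$$\operatorname{div}g(d\rho)_v+\pi m_v=0\tag{5.2}$$
at and near $o$.

Let $\chi_o$ be a fixed radial cutoff, equal to $1$ near $o$ and supported where $dw_\varepsilon=dw$. Define
$$U^0=u+\sum_o\chi_oh .$$
Where $\chi_o=1$ this reads $U^0=\rho+\beta-\alpha_o\log(\sqrt2\,\varepsilon)$, and we use this formula at $o$ itself. Then $|dU^0|\le C\varepsilon/\ell$ and $\cosh U^0\le C\ell^{-\alpha}$. Thus (2.7) applies to $U^0$ and its bounded perturbations.

**Proposition 5.1.** *For small $\varepsilon$ there is $\eta\in\mathcal V$ with $\|\eta\|\le C\delta$, depending continuously on $a$, such that $U=U^0+\eta$ solves (2.3) in $\Omega_1$. In $\Omega_1$, away from the umbilics, $U-u=O(\delta)$ in $C^\infty$.*

*Proof.* **Step 1: the residual.** We show that
$$\Big|\sum_v\mathcal E(U^0)_v\psi_v\Big|\le C\delta\|\psi\|\qquad(\psi\in\mathcal V_0).\tag{5.3}$$
By a partition of unity, we may assume that $\psi$ is supported either away from the umbilics or where some $\chi_o=1$.

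Away from the umbilics, use the Taylor expansion, which is even in $\varepsilon$, and Lemma 3.1. They give
$$\mathcal E(u)=2\varepsilon^2(\Delta u+2\sinh2u)+O(\varepsilon^2\delta)=O(\varepsilon^2\delta)\quad\text{in }C^\infty.\tag{5.4}$$
In this region the terms $\chi_oh$ are $O(\varepsilon)$, with differences $O(\varepsilon^2)$. After summation by parts they contribute $O(\varepsilon)\|\psi\|$ to (5.3). They occur only when $\delta\ge\varepsilon$.

Now work near $o$. Write $c=c_o$ and $\langle v\rangle=\ell(v)/\varepsilon$. Note that $\varepsilon^c\le\delta$ and $\varepsilon\langle v\rangle\le C$. Let $C_v$ be the polygon spanned by the black neighbours of $v$. It has area $2\varepsilon^2$ for $v\ne o$.

Let $\Phi(v,v')$ be the outward flux of $\nabla\beta$ through the side of $C_v$ that crosses $vv'$. Then $\operatorname{div}\Phi(v)=-2\int_{C_v}\sinh2u$. This holds also at $o$, by (3.2). Using (5.2), we write $\mathcal E(U^0)=\operatorname{div}A+B$, where
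$$A=g(d\rho+d\beta)-g(d\rho)-\Phi,\qquad B_v=\varepsilon^2\sum_{v'\sim v}S(U^0_v,U^0_{v'})-2\int_{C_v}\sinh2u .$$

By (3.2) and Lemma 4.1,
$$|d\beta|\le C\varepsilon^c\langle v\rangle^{c-1},\qquad |d\beta-\Phi|\le C\varepsilon^c\langle v\rangle^{c-2},\qquad |d\rho|+|d\beta|\le C\langle v\rangle^{-1}.$$
Since $g'(t)=1+O(t^2)$, we get $|A|\le C\varepsilon^c\langle v\rangle^{c-2}$. Hence $\|A\|_{\ell^2}\le C\varepsilon^c$, and $\operatorname{div}A$ satisfies the bound (5.3).

For $v\ne o$, the values $U^0_v$, $U^0_{v'}$ and $u|_{C_v}$ differ by $O(\langle v\rangle^{-1})$. Also $\varepsilon\cosh U^0_v\le C\varepsilon^c\langle v\rangle^{c-1}\le C\langle v\rangle^{-1}$. So (2.7) gives
$$|B_v|\le C(\varepsilon\langle v\rangle)^{2c}\langle v\rangle^{-3}\le C(\varepsilon\langle v\rangle)^{5c/4}\langle v\rangle^{-3}.$$
At $v=o$ both terms of $B_v$ are $O(\varepsilon^{2c})$. Since $5c/4<1$, we obtain $\sum|B_v|\le C\varepsilon^{5c/4}$. Together with (5.1), this proves (5.3).

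**Step 2: a uniform right inverse.** The linearization $L=D\mathcal E(U^0):\mathcal V\to\mathcal V_0^*$ is given by
$$\langle L\eta,\psi\rangle=-\sum_{v\sim v'}g'(dU^0)\,d\eta\,d\psi+\varepsilon^2\sum_v\sum_{v'\sim v}(\partial_1S\,\eta_v+\partial_2S\,\eta_{v'})\psi_v.\tag{5.5}$$
The coefficients $g'(dU^0)$ are bounded below by a positive constant. Since $\alpha<1$, the weight $\ell^{-2\alpha}$ is bounded in $L^{p_0}$ for some $p_0>1$. So the second term is at most $C\|\eta\|_{L^p}\|\psi\|_{L^p}$ for some $p<\infty$.

We claim that $\|L^*\psi\|\ge C^{-1}\|\psi\|$ for all small $\varepsilon$. Suppose not. Then there are $\varepsilon_k\to0$, parameters $a_k\to a$, and $\psi_k\in\mathcal V_0$ with $\|\psi_k\|=1$ and $\|L^*\psi_k\|\to0$. A subsequence converges to some $\psi$, weakly in $H^1$ and strongly in $L^p$.

Take $\eta$ smooth with compact support in $\Omega_2$ minus the umbilics. In the periodic case take $\eta$ invariant, which suffices by averaging. On the support of $\eta$ we have $g'(dU^0)=1+O(\varepsilon^2)$. Hence
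$$D\mathcal E(U^0)\eta=2\varepsilon^2\big(\Delta\eta+4\cosh(2u)\,\eta+o(1)\big).$$
It follows that $J\psi=0$ on $\Omega_2$ minus the umbilics.

In the bordered case $\psi$ is real-analytic on this connected set and vanishes outside $\overline\Omega_1$, so $\psi=0$. In the periodic case the equation extends across the umbilics, because $\psi\in H^1$ and points have zero capacity. Then $\psi=0$ by (N1).

Taking $\eta=\psi_k$ in (5.5) now gives $\sum|d\psi_k|^2\to0$. So $\|\psi_k\|\to0$, a contradiction.

Thus $L$ is onto, and its right inverse $L^+$ of minimal norm is uniformly bounded. The spaces are finite-dimensional, so $L^+$ is continuous in $a$.

**Step 3: the nonlinear equation.** If $\sup|\eta|\le1$, then (2.7) and the estimates for (5.5) give
$$\|D\mathcal E(U^0+\eta)-L\|\le C\sup|\eta| .$$
By (5.1), the right side tends to $0$ on every ball $\|\eta\|\le C_1\delta$. By (5.3), the map
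$$\eta\mapsto L^+\big(L\eta-\mathcal E(U^0+\eta)\big)$$
is therefore a contraction of this ball, for $C_1$ large and $\varepsilon$ small. Its fixed point is continuous in $a$ and solves (2.3) in $\Omega_1$.

**Step 4: interior regularity.** Work in a coordinate disc without umbilics, shrinking it as needed. Put $Z=U-u$, so that $Z=O(\delta)$ in $H^1$. By (5.4),
$$\operatorname{div}\big(g(dU)-g(du)\big)=\varepsilon^2Y,\qquad\|Y\|_{L^2}\le C\delta .$$
Let $Z'$ be a difference quotient of $Z$ along the white lattice. Taking the same difference quotient of the equation gives
$$\operatorname{div}(\gamma\,dZ'+A')=0,\qquad C^{-1}\le\gamma\le1 .$$
Here $\gamma$ is an average of $g'$. Since the second differences of $u$ are $O(\varepsilon^2)$, we have $|A'|\le C\varepsilon(|dZ|+|Y|)$, with the right side evaluated at neighbouring places. So $\|A'\|_{\ell^2}\le C\delta$.

Testing with $\chi^2Z'$ for a cutoff $\chi$ shows that $Z'=O(\delta)$ in $H^1$. By (5.1) and Morrey's inequality, $\sup|Z|\le C\delta$ and $\sup|Z'|\le1$.

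Write $g(t)=t+t^3g_3(t)$ and $G_\varepsilon(t)=t^3g_3(\varepsilon t)$. The equation becomes
$$\varepsilon^{-2}\operatorname{div}dZ=-\varepsilon^{-2}\mathcal E(u)-\sum_{v'\sim v}\big[S(U_v,U_{v'})-S(u_v,u_{v'})\big]-\varepsilon\sum_{v'\sim v}\big[G_\varepsilon(dU/\varepsilon)-G_\varepsilon(du/\varepsilon)\big].$$
Suppose $Z=O(\delta)$ in the discrete $C^k$ norm. Then so is the right side. For the last sum, use that $\varepsilon$ times a difference quotient is a bounded operator, and for $k=0$ also that $Z'$ is bounded.

The interior gradient estimate for the lattice Laplacian [Br] bounds the $C^1$ norm on a smaller disc by $C(\sup|Z|+\sup|\varepsilon^{-2}\operatorname{div}dZ|)$. Applied to the $k$-th difference quotients, it gives $Z=O(\delta)$ in $C^{k+1}$. Induction completes the proof. ∎

## 6. Convergence of the surfaces

Apply Lemma 2.1 to $U$ on the universal cover of $\Omega_1$. Normalize by $\Psi_{b_0}=E(b_0)$ and $F(v_0)=f(v_0)$. Here $v_0$ is a sphere vertex nearest to a fixed non-umbilic base point, and $b_0$ is a black neighbour of $v_0$.

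**Proposition 6.1.** *On compact subsets of the universal cover of $\Omega_1$, we have $|F-f|+|F^*-f^*|\le C\delta$ at the sphere vertices. Away from the umbilics, $F-f$, $F^*-f^*$ and $\Psi-E$ are $O(\delta)$ in $C^\infty$.*

*Proof.* Consider a square with corners $v$, $b=v+\sigma_1\varepsilon e_1$, $b'=v+\sigma_2\varepsilon e_2$ and $v'$. By (2.4),
$$\Theta(U):=\Psi_b^{-1}\Psi_{b'}=T_2(\sigma_1r_v)\,T_3(\sigma_1\sigma_2\vartheta(U_v,U_{v'}))\,T_1(\sigma_2R_v).$$
The rotation $\Gamma_b=\Psi_bE(b)^{-1}$ does not depend on the sign of $w$. It satisfies
$$\Gamma_{b'}=\Gamma_b\,E(b)\,\Theta(U)\,E(b')^{-1}.\tag{6.1}$$
For sphere vertices $v_\pm=b\pm\varepsilon e_j$, (2.5) gives
$$F(v_+)-F(v_-)=\varepsilon\big(e^{U_{v_+}}+e^{U_{v_-}}\big)\Psi_be_j.\tag{6.2}$$
The same formula holds for $F^*$, with $-U$ in place of $U$ and a factor $(-1)^{j-1}$.

**Away from the umbilics.** By (2.1) and (3.1), $\Theta(u)$ and $E(b)^{-1}E(b')$ agree to first order in $\varepsilon$. The difference between $w_\varepsilon$ and $w$ adds an error $O(\varepsilon\delta)$.

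Fix the centre of the square and replace $\varepsilon$ by $-\varepsilon$. This inverts both matrices. For $\Theta(u)$ this follows from (2.2), since $r,R$ are odd in $\varepsilon$ and $\vartheta$ is even. So both logarithms are odd in $\varepsilon$, and the matrices differ by $O(\varepsilon^3+\varepsilon\delta)=O(\varepsilon\delta)$ in $C^\infty$.

By Proposition 5.1, also $\Theta(U)-\Theta(u)=O(\varepsilon\delta)$ in $C^\infty$. Applying (6.1) along paths of $O(1/\varepsilon)$ steps gives $\Gamma-1=O(\delta)$, and then (6.1) gives the same bound in $C^\infty$.

The right side of (6.2) is therefore $f(v_+)-f(v_-)+O(\varepsilon\delta)$. So $F-f=O(\delta)$ in $C^\infty$. For $j=1$, (2.6) gives
$$n(v_+)=q^{-1/2}\Psi_b(e_3-\tan r_{v_+}\,e_1)=N(v_+)+O(\delta)\quad\text{in }C^\infty .$$
This proves the second assertion.

**Up to the umbilics.** Now assume $m\ge1$, so that $\alpha\ge\frac13$ and $\delta=\varepsilon^{1-\alpha}$. Near an umbilic, the form (3.1) is $O(|w|^{-1})$ and its derivative is $O(|w|^{-2})$. A first-order expansion and Lemma 4.1 give
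$$\Theta(U^0)-E(b)^{-1}E(b')=O(\varepsilon^2/\ell^2).$$
This is trivial on the squares adjacent to the umbilic. Moreover,
$$|\Theta(U)-\Theta(U^0)|\le C\big(|d\eta|+\varepsilon\ell^{-\alpha}(|\eta_v|+|\eta_{v'}|)\big),$$
and the right side has $\ell^2$ norm $O(\delta)$ by Hölder's inequality and (5.1). Thus the interpolant of $\Gamma$ satisfies
$$|\nabla\Gamma|\le C\varepsilon\ell^{-2}+\gamma_0,\qquad\|\gamma_0\|_{L^2}\le C\delta .$$

On a compact connected Lipschitz domain $D$, define
$$I\gamma(x)=\int_D\frac{\gamma(y)}{\operatorname{dist}(x,y)}\,dA(y).$$
A function on $D$ differs from its mean over a fixed disc by at most $C\,I$ of the norm of its gradient. The operator $I$ maps $L^2$ to $L^p$ for all $p<\infty$, and $L^p$ to $L^\infty$ for $p>2$. These facts follow from [GT, Lemmas 7.12 and 7.16] in finitely many bi-Lipschitz charts. Direct integration gives
$$I(\varepsilon\ell^{-2})\le C\frac\varepsilon\ell\Big(1+\log\frac\ell\varepsilon\Big)\le C\Big(\frac\varepsilon\ell\Big)^{3/4},\qquad I(\ell^{-\kappa})\le C\varepsilon^{1-\kappa}\quad(1<\kappa<2).$$

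Take the fixed disc away from the umbilics, where all errors are $O(\delta)$. Then
$$|\Gamma-1|\le C(\varepsilon/\ell)^{3/4}+\gamma_1,\qquad\|\gamma_1\|_{L^p}\le C_p\delta\quad(p<\infty).$$
Comparing (6.2) with $df$ and $df^*$ now gives
$$|\nabla(F-f)|+|\nabla(F^*-f^*)|\le C\ell^{-\alpha}\big((\varepsilon/\ell)^{3/4}+\gamma_2\big).$$
Here $\gamma_2$ collects $\gamma_1$, $|\eta|$ and $\delta$, so it is $O(\delta)$ in every $L^p$ with $p<\infty$.

Apply $I$ once more. Since $1<\alpha+\frac34<2$, the first term contributes at most $C\varepsilon^{3/4}\varepsilon^{1/4-\alpha}=C\delta$. Since $\alpha<1$, the term $\ell^{-\alpha}\gamma_2$ is $O(\delta)$ in some $L^p$ with $p>2$, so it also contributes $O(\delta)$. ∎

## 7. Bordered surfaces

If $\Sigma$ is a disc, Propositions 5.1 and 6.1 give the estimates of Theorem 1. In general we must also remove the monodromy.

Choose a smooth collar neighbourhood $\Omega\Subset M$ of $\Sigma$ on which $0$ is not a Dirichlet eigenvalue of $J$. This is possible by strict domain monotonicity of the eigenvalues. Choose piecewise smooth simple loops $\gamma_1,\dots,\gamma_l$ that avoid the umbilics, meet only at the base point, and have $\Sigma$ as a regular neighbourhood of their union.

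For a Killing field $X(p)=A\times p+B$, put $\varphi_X=\langle X(f),N\rangle$. This function satisfies $J\varphi_X=0$. The pairing
$$(X,X')=\langle A,X'(p)\rangle+\langle A',X(p)\rangle$$
is independent of $p$ and nondegenerate.

**Lemma 7.1.** *Suppose that $\varphi_X\equiv0$ implies $X=0$. Then there is a smooth family $f_a$, for small $a\in\mathbb R^{6l}$, given by (3.3) on $\Omega$ with $\sigma=1$, whose monodromies along $\gamma_1,\dots,\gamma_l$ have logarithms $a+O(|a|^2)$.*

*Proof.* Consider a variation $\dot u=\varphi$ with $J\varphi=0$. The induced variation of the moving frame $(f,E)$ is a function $Y$ on the universal cover with values in the Killing fields. The derivative of the monodromy along $\gamma_j$ is $\oint_{\gamma_j}dY$.

By (3.1), $dY$ has angular part $N\,{*d\varphi}-\varphi\,{*dN}$. Its value at the point $f$ is $\varphi\,df$. Also
$$d\varphi_X=\langle A,df\times N\rangle+\langle X,dN\rangle,\qquad *(df\times N)=-df.$$
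Combining these formulas gives
$$(X,dY)=\varphi_X\,{*d\varphi}-\varphi\,{*d\varphi_X}.$$

We claim that $\varphi\mapsto(\oint_{\gamma_j}dY)_j$ maps the smooth Jacobi fields on $\overline\Omega$ onto $\mathbb R^{6l}$. We use the duality argument of Lax and Malgrange. If the claim fails, there are Killing fields $X_j$, not all zero, such that
$$\Lambda(\varphi)=\sum_j\oint_{\gamma_j}\big(\varphi_{X_j}{*d\varphi}-\varphi\,{*d\varphi_{X_j}}\big)$$
vanishes on all these Jacobi fields.

The functional $\Lambda$ is bounded on $H^2(\Omega)$, and $J:H^2\cap H^1_0\to L^2$ is an isomorphism. So there is $\psi\in L^2(\Omega)$ with $\Lambda(\varphi)=\int\psi\,J\varphi$ on $H^2\cap H^1_0$. Every smooth function on $\overline\Omega$ is the sum of such a function and a Jacobi field. Hence the identity holds for all smooth $\varphi$.

Extend $\psi$ by zero. Then $J\psi=\Lambda$ on $M$ in the sense of distributions. Off the loops, $\psi$ is real-analytic. Every component of the complement of the loops meets $M\setminus\overline\Omega$, so $\psi=0$ almost everywhere. Thus $\Lambda=0$.

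It follows that $\varphi_{X_j}$ and its normal derivative vanish along $\gamma_j$. By Holmgren's theorem $\varphi_{X_j}\equiv0$. So all $X_j=0$, a contradiction.

Choose Jacobi fields $\varphi_i$ that map to the standard basis of $\mathbb R^{6l}$. Solve (3.3) with boundary values $\sum a_i\varphi_i$ by the implicit function theorem. ∎

**Proof of Theorem 1.** Apply §§5–6 to the family $f_a$, with $\Omega$ in place of $M$. Since $U$ is single-valued, each loop $\gamma_j$ acts on $(\Psi,F,F^*)$ by a rigid motion.

Let $\mu_\varepsilon(a)\in\mathbb R^{6l}$ collect the logarithms of these motions. It is continuous in $a$. Proposition 6.1, applied at the base point and its translates, gives
$$\mu_\varepsilon(a)=a+O(|a|^2)+O(\delta).$$
For $C_1$ large and $\varepsilon$ small, $a\mapsto a-\mu_\varepsilon(a)$ maps the ball $|a|\le C_1\delta$ to itself. By Brouwer's theorem, $\mu_\varepsilon$ has a zero in this ball. For that parameter the discrete surface is single-valued. Since $f_a=f+O(\delta)$ in $C^\infty$, the estimates follow.

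It remains to prove optimality. At an umbilic of order $m$, the map $f$ is a similarity applied to $w^{1-\alpha}$, up to an error $O(|w|^{2-2\alpha})$. Consider the quadrilateral whose vertices are the images under $\phi(\zeta)=\zeta^{1-\alpha}$ of the corners of a unit lattice square with centre $\zeta$. By Taylor expansion, the sum of its horizontal sides minus the sum of its vertical sides is
$$-\Big(\frac\alpha3+\frac{\alpha^2}{12}\Big)|\phi'(\zeta)|\,\big(\operatorname{Re}\zeta^{-2}+O(|\zeta|^{-4})\big).$$
Fix a square far along the real axis for which this is nonzero. Scaled by $2\varepsilon$, it is a face of the net of sphere vertices. Its image under $f$ has a defect of absolute value at least $\delta/C$. For four cyclically touching spheres the defect is zero. So $|F-f|\ge\delta/(8C)$ at one of the four vertices. ∎

**Proof of Corollary 2.** By Theorem 1 and a diagonal argument, it suffices to approximate $f$ smoothly near $\Sigma$ by immersions of mean curvature $1$ with no tangent Killing field.

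Choose $p_1,p_2\in\Omega\setminus\Sigma$ such that $f(p_2)$ is not on the normal line at $p_1$. Let $\varphi$ be the sum of the Dirichlet Green functions of $J$ with these poles. Take a smaller collar that excludes the poles and on which $0$ is not a Dirichlet eigenvalue. There the implicit function theorem gives immersions $f_s=f+(s\varphi+O(s^2))N$ of mean curvature $1$.

Suppose that Killing fields $X_s$ of norm $1$ are tangent to $f_s$ along a sequence $s\to0$. We may assume $X_s\to X$. Tangency means
$$\varphi_{X_s}=s\langle X_s,\nabla\varphi\rangle+O(s^2).$$
So $X$ is tangent to $f$. The functions $\varphi_{X'}$ form a finite-dimensional space, so $\langle X,\nabla\varphi\rangle=\varphi_{X'}$ for some Killing field $X'$.

By analyticity this identity holds on $\Omega\setminus\{p_1,p_2\}$. Its right side is bounded, so $X$ vanishes at $f(p_1)$ and $f(p_2)$. Hence $X$ is a rotation about the line through these points. But $d\varphi_X(p_1)=0$ forces its axis to be the normal line at $p_1$, a contradiction. ∎

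## 8. Periodic surfaces

**Proof of Theorem 3.** Let $\nu_i$ be the unit normal of $\Pi_i$ given by the inward conormal of $f(P)$. Numbering the corners suitably,
$$\langle\nu_i,\nu_{i+1}\rangle=-\cos(\pi/k_i),\qquad i\in\mathbb Z/4.\tag{8.1}$$

These four equations on $(S^2)^4$ are independent at $\nu$. Indeed, a linear relation between their differentials gives numbers $\omega_i$ such that $\omega_{i-1}\nu_{i-1}+\omega_i\nu_{i+1}$ is parallel to $\nu_i$. If one $\omega_i$ vanishes, all do. Otherwise all the normals are coplanar, which is excluded.

The group $SO(3)$ acts freely near $\nu$. So the nearby solutions of (8.1) modulo rotations form a smooth curve. Let $\tau$ be a coordinate on this curve that vanishes at $\nu$.

By (N1), equation (3.3) with $\sigma=e^a$ has a smooth family of invariant solutions for small $a\in\mathbb R$. These give mirror surfaces $f_a$ satisfying (N1). Let $\tau(a)$ be the coordinate of their normals.

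**Claim: $\tau'(0)\ne0$.** Suppose $\tau'(0)=0$. After composing $f_a$ with rotations, the normals are stationary at $a=0$. Write $\Pi_i=\{p:\langle\nu_i,p\rangle=t_i\}$. The linear map
$$\mathbb R^3\times\mathbb R\to\mathbb R^4,\qquad(B,\mu)\mapsto(\langle\nu_i,B\rangle+\mu t_i)_i\tag{8.2}$$
is invertible, because the normals span $\mathbb R^3$ and the planes have no common point. So after composing also with translations and dilations, the four planes are stationary.

The variation field $\varphi N+df(\xi)$ of this modified family has $\varphi$ and $\xi$ invariant. The function $J\varphi=2\dot H$ is constant. The conformal structure is fixed, so $2\varphi\,II^\circ$ is the trace-free part of the Lie derivative of the metric along $\xi$.

By the Codazzi equation, $II^\circ$ is divergence-free. Pairing with it and integrating over $M/W_0$ gives $\int\varphi|II^\circ|^2dA=0$. By (N1) and (N2), $\varphi=0$.

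So the variation is tangential, and the planes are fixed. In particular $\dot H=0$, so no dilation occurs to first order, and $\int_P|II^\circ|\,dA$ is stationary. But for $f_a$ this integral is a positive multiple of $e^{2a}$. This contradiction proves the claim.

Now apply §§5–6 to $f_a$. The function $U$ is invariant, and the rules (2.4) and (2.5) are invariant under conjugation by $\operatorname{diag}(\pm1,\pm1,1)$. By uniqueness in Lemma 2.1, the reflection in the $i$-th side of $P$ acts on the discrete surface as the reflection in a plane. For any black vertex $b$ on that side, the plane passes through $F(b)$, and its normal $\nu_i^\varepsilon(a)$ is the inward axis of $\Psi_b$.

At a white vertex in the interior of a side, the two angles $\vartheta$ inside $P$ sum to zero. So this axis is constant along the side. At the $i$-th corner, symmetry and (2.3) give $\vartheta=\pi/k_i-\pi/2$. Hence
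$$\langle\nu_i^\varepsilon,\nu_{i+1}^\varepsilon\rangle=\sin\vartheta=-\cos(\pi/k_i).$$

Thus the discrete normals satisfy (8.1) exactly. Their coordinate $\tau_\varepsilon(a)$ is continuous in $a$, and $\tau_\varepsilon(a)=\tau(a)+O(\delta)$ by Proposition 6.1. By the claim and the intermediate value theorem, $\tau_\varepsilon(a)=0$ for some $a=O(\delta)$.

For this $a$, a rotation of size $O(\delta)$ carries the discrete normals to the $\nu_i$. By (8.2), a translation of size $O(\delta)$ and a dilation by $1+O(\delta)$ then carry the four discrete mirror planes to the $\Pi_i$. The resulting surface has mean curvature $1+O(\delta)$. The estimates hold near $P$ by Proposition 6.1, and hence on all of $M$ by equivariance. ∎

**Proof of Corollary 4.** Let $f$ be a minimal mirror surface and $\varphi$ an invariant Jacobi field. In the metric $g_N$ pulled back by $N$, which has curvature $1$, we have $\Delta\varphi+2\varphi=0$. We use the Lichnerowicz–Obata argument.

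The metric $g_N$ degenerates only at corners. At a corner of angle $\pi/k$ it is comparable to $|z|^{2k-4}|dz|^2$. The Taylor terms of $\varphi$ of degree less than $2k-2$ are therefore harmonic. Rotational symmetry then gives $\varphi-\varphi(0)=O(|z|^k)$.

In the metric $g_N$ we thus have $|\nabla\varphi|=O(|z|)$ and $|\nabla^2\varphi|=O(|z|^{2-k})$, while small circles have length $O(|z|^{k-1})$. So the boundary terms in Bochner's formula vanish in the limit, and
$$\int|\nabla^2\varphi|^2=\int\big((\Delta\varphi)^2-|\nabla\varphi|^2\big)=2\int\varphi^2 .$$
Hence $\int|\nabla^2\varphi+\varphi g_N|^2=0$, and the vector $dN(\nabla\varphi)+\varphi N$ is constant. It is fixed by the linear parts of all four reflections. So it is orthogonal to every $\nu_i$ and vanishes. This proves (N1).

For a minimal surface $II=II^\circ$. If $J\varphi=1$, then
$$\int_P\varphi|II^\circ|^2dA=\int_PJ\varphi\,dA=\operatorname{Area}(P)\neq0,$$
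which is (N2).

By (N1) and the implicit function theorem, $f$ has invariant normal graphs of every small constant mean curvature. These are its companions, and they are nondegenerate by continuity.

Along a real-analytic family, the analytic Fredholm theorem shows that $J^{-1}$ on invariant functions is meromorphic in the parameter. So is the integral in (N2), which is nonzero at the minimal member. Both conditions therefore hold outside a discrete set. ∎

## References

* **[AB]** S. I. Agafonov, A. I. Bobenko, *Discrete $Z^\gamma$ and Painlevé equations*, Int. Math. Res. Not. 2000, 165–193.
* **[AFL]** A. Alarcón, F. Forstnerič, F. J. López, *Minimal Surfaces from a Complex Analytic Viewpoint*, Springer, 2021.
* **[Bo]** A. I. Bobenko, *Spherical and hyperbolic orthogonal ring patterns: integrability and variational principles*, arXiv:2409.06573.
* **[BH]** A. I. Bobenko, T. Hoffmann, *S-conical CMC surfaces. Towards a unified theory of discrete surfaces with constant mean curvature*, in: Advances in Discrete Differential Geometry, Springer, 2016, 287–308.
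* **[BHS]** A. I. Bobenko, T. Hoffmann, N. Smeenk, *Constant mean curvature surfaces from ring patterns: Geometry from combinatorics*, arXiv:2410.08915.
* **[BHSp]** A. I. Bobenko, T. Hoffmann, B. A. Springborn, *Minimal surfaces from circle patterns: Geometry from combinatorics*, Ann. of Math. 164 (2006), 231–264.
* **[Br]** A. Brandt, *Estimates for difference quotients of solutions of Poisson type difference equations*, Math. Comp. 20 (1966), 473–499.
* **[Bü]** U. Bücking, *Approximation of solutions of the sinh-Gordon equation $\Delta u-\sinh(2u)=0$ by hyperbolic orthogonal ring patterns*, arXiv:2607.14348.
* **[BM]** U. Bücking, D. Matthes, *Constructing solutions to the Björling problem for isothermic surfaces by structure preserving discretization*, arXiv:1506.07337.
* **[GT]** D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
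* **[Ka]** H. Karcher, *The triply periodic minimal surfaces of Alan Schoen and their constant mean curvature companions*, Manuscripta Math. 64 (1989), 291–357.
* **[La]** W. Y. Lam, *CMC-1 surfaces via osculating Möbius transformations between circle patterns*, arXiv:2007.04253.
* **[LD]** S.-Y. Lan, D.-Q. Dai, *$C^\infty$-convergence of circle patterns to minimal surfaces*, Nagoya Math. J. 194 (2009), 149–167.
* **[LL]** G. F. Lawler, V. Limic, *Random Walk: A Modern Introduction*, Cambridge University Press, 2010.
* **[XX]** Z. Xiong, X. Xu, *Spherical orthogonal ring patterns on surfaces and modified combinatorial total geodesic curvatures*, arXiv:2607.25705.
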